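\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, ytableau}
\usepackage[margin=1.1in]{geometry}
\ytableausetup{boxsize=1.2em,centertableaux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\sw{{\tt switch}}
\newcommand\East{{\tt E}}
\newcommand\South{{\tt S}}

\begin{document}
\pagestyle{plain}

\title{Peaks of chains in shifted increasing tableaux\\
and the $K$-theory of $OG(n,2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of
[Clifford-Thomas-Yong '14] that a shifted increasing tableau with a
superstandard $K$-rectification has no other $K$-rectification. It rests on one
local lemma: {\it jeu de taquin} preserves the lengths and peak sets of chains of
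boxes with increasing labels. Combined with the Pieri rule of
[Buch-Ravikumar '12], the same lemma yields the Littlewood-Richardson rule for the
$K$-theory of $OG(n,2n+1)$.
\end{abstract}
\maketitle

\section{Introduction}
The outcome of the $K$-theoretic {\it jeu de taquin} of H.~Thomas and A.~Yong
\cite{TY} usually depends on the order of the slides. E.~Clifford, H.~Thomas and
A.~Yong \cite{CTY} proved that superstandard shifted tableaux are exempt from this
ambiguity, and deduced a Littlewood-Richardson rule. We reprove both theorems
using an invariant that is read directly from a shifted tableau.

\subsection{Main results}
Let $\Lambda=\{(r,c):1\leq r\leq c\leq n\}$ be the {\bf shifted staircase}, in
matrix coordinates. Write $x\preceq y$ if the box $x$ is weakly northwest of $y$.
A {\bf straight shape} is a lower order ideal $\lambda$ of $\Lambda$; we identify it
with the strict partition listing its row lengths. A {\bf skew shape} is a
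difference $\nu/\lambda$ of straight shapes $\lambda\subseteq\nu$. A {\bf shifted
increasing tableau}, or {\bf tableau} for short, is a labeling $T$ of a skew shape
by integers such that $x\prec y$ implies $T(x)<T(y)$. The {\bf superstandard}
tableau $S_\mu$ numbers the boxes of $\mu$ by $1,2,\ldots,|\mu|$, one row after
another, starting at the top.

A {\bf $K$-rectification} of $T$ is a tableau of straight shape reached from $T$
by a sequence of slides, which are defined in Section~2. The main theorem of
\cite{CTY} is the following.

\begin{Theorem}[{\cite[Theorem~1.1]{CTY}}]\label{thm:main}
If $S_\mu$ is a $K$-rectification of a shifted increasing tableau $T$, then every
$K$-rectification of $T$ equals $S_\mu$.
\end{Theorem}

Let $X=OG(n,2n+1)$ be the variety of maximal isotropic subspaces for a
non-degenerate quadratic form on ${\mathbb C}^{2n+1}$. Each straight shape
$\lambda$ indexes a Schubert variety $X_\lambda$ of codimension $|\lambda|$. The
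classes $[{\mathcal O}_{X_\lambda}]$ form a ${\mathbb Z}$-basis of the Grothendieck
ring $K^0(X)$, so there are integers $C_{\lambda,\mu}^\nu$ with
\[[{\mathcal O}_{X_\lambda}][{\mathcal O}_{X_\mu}]
=\sum_\nu C_{\lambda,\mu}^\nu[{\mathcal O}_{X_\nu}].\]

\begin{Theorem}[{\cite[Theorem~1.2]{CTY}}]\label{thm:LR}
The integer $(-1)^{|\nu|-|\lambda|-|\mu|}C_{\lambda,\mu}^\nu$ counts the shifted
increasing tableaux of shape $\nu/\lambda$ whose $K$-rectification is $S_\mu$.
\end{Theorem}

We know of two earlier proofs of Theorem~\ref{thm:main}, and both pass through the
theory of non-shifted tableaux. The proof in \cite{CTY} analyzes Pieri fillings,
shows that slides are compatible with a doubling of the shifted shape, and then
invokes the theorem on longest increasing subsequences \cite[Theorem~6.1]{TY}. The
proof of A.~Buch and M.~Samuel \cite[Sections~5--7]{BS} is part of a much more
general study of unique rectification. It builds on the invariance under slides of
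the $K$-Knuth class of a reading word, which they establish by means of resolutions
of tableaux with empty boxes. The later work on shifted Hecke insertion
\cite{HKPWZZ} and on shifted genomic tableaux \cite{PY} relies on these papers.

Our proof of Theorem~\ref{thm:main} uses only the definition of a slide. It needs
no doubling, reading words, Knuth relations or infusion. For Theorem~\ref{thm:LR}
we use the same geometric input as \cite{CTY}: the Pieri rule of A.~Buch and
V.~Ravikumar \cite{BR}, and the fact that the special classes generate $K^0(X)$.

\subsection{Organization of the proof}
Section~2 recalls switches and slides. In Section~3 we define chains and prove
that their lengths and peak sets survive a switch (Lemma~\ref{lem:chain}). In
Section~4 we observe that $S_\mu$ is singled out among straight tableaux by the
chains it avoids, which gives Theorem~\ref{thm:main}. For a one-row shape the
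avoidance condition is a restatement of the condition in the Pieri rule, and
Theorem~\ref{thm:LR} follows by a standard commutation argument.

Several ideas are borrowed. Repairing an increasing sequence one switch at a time
is the method of \cite[Theorem~6.1]{TY}. Chains without peaks are modeled on the
hook words of the classical shifted theory, see, e.g., \cite{Serrano}.
Lemma~\ref{lem:chain} extends both the classical invariance of the peak set of a
standard shifted tableau and the invariance of Pieri fillings under slides
\cite[Section~4]{CTY}. The passage from a Pieri rule to the full rule follows
\cite{BKT} and \cite[Section~5]{TY}, in the operator form used in \cite{BS}. What
we add is the chain invariant, its direct proof in the shifted setting, and the
resulting description of the tableaux that rectify to $S_\mu$
(Corollary~\ref{cor:criterion}).

\section{Switches and slides}
The constructions in this section are from \cite{TY}. The skew shapes are exactly
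the {\bf convex} subsets $D\subseteq\Lambda$, meaning that $x\preceq y\preceq z$ and
$x,z\in D$ imply $y\in D$. We allow tableaux to take labels in any totally ordered
alphabet. The boxes of a tableau whose labels lie in an interval of the alphabet
form a convex set, and so again carry a tableau. Two boxes are {\bf neighbors} if
they share an edge. A labeling of a skew shape is a tableau as soon as it increases
across each pair of neighbors.

For distinct letters $a$ and $b$, the operation $\sw_{a,b}$ simultaneously changes
every $a$ that has a neighbor $b$ into $b$, and every $b$ that has a neighbor $a$
into $a$.

Suppose $a<b$ are consecutive in the alphabet. Then $\sw_{a,b}$ sends a tableau to a
tableau for the alphabet in which $a$ and $b$ have been transposed. Indeed,
neighbors labeled $a,b$ become labeled $b,a$, and no other comparison between
neighbors is affected. The boxes that change are the non-isolated boxes of the set
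labeled $a$ or $b$, and this set is preserved. Hence $\sw_{a,b}$ is a bijection
between the two kinds of tableaux, and its inverse is given by the same rule.

Now let $T$ be a tableau of shape $\nu/\lambda$ with labels in an integer interval
$[l,m]$. Choose some $\preceq$-maximal boxes of $\lambda$ and label them with a new
letter $\bullet$, placed between $l-1$ and $l$. Apply
$\sw_{\bullet,l},\sw_{\bullet,l+1},\ldots,\sw_{\bullet,m}$ in turn, and then delete
the boxes labeled $\bullet$. This is a {\bf slide}. By the previous paragraph, the
labeling to which $\sw_{\bullet,i}$ is applied is a tableau for the order
$i-1<\bullet<i$, and the result is a tableau for the order $i<\bullet<i+1$.

\begin{Example}
Here are the two switches of a slide into both maximal boxes of $\lambda=(3,1)$:
\[
\begin{ytableau}{}&{}&\bullet&1\\ \none&\bullet&1&2\end{ytableau}
\ \mapsto\
\begin{ytableau}{}&{}&1&\bullet\\ \none&1&\bullet&2\end{ytableau}
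\ \mapsto\
\begin{ytableau}{}&{}&1&2\\ \none&1&2&\bullet\end{ytableau}
\]
The number of boxes with integer labels has gone from three to four.\qed
\end{Example}

\section{The chain argument}
Let $T$ be a tableau whose labels are integers and possibly $\bullet$'s. A
{\bf chain} of length $k\geq1$ is a sequence of boxes $x_1,\ldots,x_k$ with integer
labels $T(x_1)<\cdots<T(x_k)$, together with a mark $\East$ or $\South$ on each step
$x_j\to x_{j+1}$, such that
\begin{itemize}
\item a step marked $\East$ ends in a column strictly east of where it starts, and
\item a step marked $\South$ ends in a row strictly south of where it starts.
\end{itemize}
Successive boxes need not be neighbors, and a step that goes strictly south and
strictly east may be given either mark. The marks, read in order, form the
{\bf word} of the chain. An index $1<j<k$ is a {\bf peak} if the step into $x_j$ is
marked $\East$ and the step out of $x_j$ is marked $\South$. The {\bf type} of a
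chain consists of its length and its set of peaks.

\begin{Example}
The word of a chain cannot be preserved in general. In the slide
\[
\begin{ytableau}\bullet&1\\ \none&2\end{ytableau}
\ \mapsto\
\begin{ytableau}1&\bullet\\ \none&2\end{ytableau}
\ \mapsto\
\begin{ytableau}1&2\\ \none&\bullet\end{ytableau}
\]
the step from $1$ to $2$ must be marked $\South$ at the start and $\East$ at the end.
In the middle, both marks are allowed.\qed
\end{Example}

Types, however, are preserved.

\begin{Lemma}\label{lem:chain}
Let $T$ be a tableau for the order $i-1<\bullet<i$, let $T'=\sw_{\bullet,i}(T)$, and
let $I$ be an interval of integers. Then the same types occur among the chains of
$T$ with labels in $I$ and among the chains of $T'$ with labels in $I$.
\end{Lemma}

\begin{proof}
It suffices to pass from $T$ to $T'$. To see this, reflect $\Lambda$ by
$(r,c)\mapsto(n+1-c,n+1-r)$, negate the integer labels, and read chains backwards.
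The image of $T'$ is a tableau for the order $-i-1<\bullet<-i$, and
$\sw_{\bullet,-i}$ takes it to the image of $T$. The word of a chain is reversed and
has $\East$ and $\South$ interchanged, so its peak set is transformed by
$j\mapsto k+1-j$. Thus one direction of the lemma implies the other.

Let $x_1,\ldots,x_k$ be a chain of $T$ with labels in $I$. If the switch changes
none of its labels, we are done. Otherwise exactly one of its boxes,
$y=x_j=(r,c)$, changes, from $i$ to $\bullet$. Call a box a {\bf hole} if its label
in $T$ is $\bullet$. At least one of
\[N=(r-1,c),\qquad W=(r,c-1)\]
is a hole, and any hole among them has label $i$ in $T'$.

Replacing $y$ by a box weakly northwest of it keeps the mark on the step out of $y$
valid. So if $j=1$, we replace $y$ by a hole among $N,W$. If $j>1$, put $x=x_{j-1}$
and note that $T(x)<\bullet$. In the first two cases below we replace $y$ by $N$ or
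$W$, in such a way that the mark on the step from $x$ stays valid and the new label,
in $T'$, lies in $(T(x),i]$. This gives the required chain of $T'$.

\smallskip
\noindent{\bf Case I}: $x\to y$ is marked $\East$. If $N$ is a hole, use $N$.
Otherwise $W$ is a hole, and we use $W$ unless $x$ is in column $c-1$. In that event
$x$ is above $W$, because $T(x)<\bullet$. Then $x\prec N\prec y$, so by convexity $N$
is a box of $T$, with $T(x)<T(N)<i$. As $N$ is not a hole, its label is an integer
and is unchanged by the switch. Use $N$.

\smallskip
\noindent{\bf Case II}: $x\to y$ is marked $\South$, and $x,y$ are not consecutive
boxes of the main diagonal. If $W$ is a hole, use $W$. Otherwise $N$ is a hole, and
we use $N$ unless $x$ is in row $r-1$. In that event $x$ is to the left of $N$. We
have $r<c$, since $r=c$ would force $x=(r-1,r-1)$. Thus $W\in\Lambda$ and
$x\prec W\prec y$. As in Case~I, $W$ has an integer label strictly between $T(x)$
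and $i$. Use $W$.

\smallskip
\noindent{\bf Case III}: $x\to y$ is marked $\South$, with $x=(r-1,r-1)$ and
$y=(r,r)$.

If there is a step into $x$ marked $\East$, then $x_{j-2}\preceq(r-2,r-2)$, so
$u=(r-2,r-1)$ satisfies $x_{j-2}\prec u\prec x$. Replace the pair $x,y$ by the pair
$u,x$. Failing that, if there is a step out of $y$ marked $\South$, then
$x_{j+1}\succeq(r+1,r+1)$, so $v=(r,r+1)$ satisfies $y\prec v\prec x_{j+1}$. Replace
$y$ by $v$. By convexity, either replacement gives a chain of $T$ with the same word
and with labels in $I$; here $T(u)<T(x)<\bullet$ and $T(v)>i$, respectively. This
chain avoids the label $i$, so it is also a chain of $T'$.

If neither step exists, then changing the mark on $x\to y$ to $\East$ neither
creates nor destroys a peak. Make this change and apply Case~I.
\end{proof}

\section{Proofs of the main results}
Fix a straight shape $\mu$ with $\ell$ rows. Let $I_s$ be the interval of labels in
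row $s$ of $S_\mu$, and let $J_s=I_s\cup\cdots\cup I_\ell$. Call a tableau with
integer labels {\bf $\mu$-admissible} if
\begin{itemize}
\item[(i)] its set of labels is $\{1,\ldots,|\mu|\}$;
\item[(ii)] for $1\leq s\leq\ell$, it has no chain with word $\East\South$ and
labels in $I_s$; and
\item[(iii)] for $1\leq s\leq\ell$, it has no peakless chain of length $\mu_s+1$
with labels in $J_s$.
\end{itemize}
Each condition concerns only the types of chains with labels in given intervals.
For (i), use chains of length one; for (ii), note that $\East\South$ is the only
word of a chain of length three with a peak. Hence, by Lemma~\ref{lem:chain},
\begin{equation}\label{eqn:inv}
\text{a tableau is $\mu$-admissible before a slide if and only if it is so afterwards.}
\end{equation}

\begin{Lemma}\label{lem:straight}
A tableau of straight shape is $\mu$-admissible if and only if it equals $S_\mu$.
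\end{Lemma}

\begin{proof}
Clearly $S_\mu$ satisfies (i) and (ii). A peakless chain has a word of the form
$\South^a\East^b$. If it is a chain of $S_\mu$ with labels in $J_s$, then after $a$
steps its row index is at least $s+a$, and hence so is its column index. It
therefore ends in a column of index at least $s+a+b$. No label from $J_s$ lies beyond
column $s+\mu_s-1$, so $a+b+1\leq\mu_s$. This proves (iii).

Conversely, let $V$ be straight and $\mu$-admissible. Suppose that the first $s-1$
rows of $V$ are those of $S_\mu$ and that all labels in later rows lie in $J_s$; for
$s=1$ this holds by (i). If a label from $I_s$ occurred below row $s$, then
\[(s,s),\quad (s,s+1),\quad (s+1,s+1)\]
would all be weakly northwest of it, and so would have labels in $I_s$. This
contradicts (ii). Thus the $\mu_s$ labels of $I_s$ occur in row $s$ and nowhere
else. Any initial segment of that row is a peakless chain, so by (iii) the row has no
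further box. The supposition now holds for $s+1$, and by induction $V=S_\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $V$ be any $K$-rectification of $T$. By (\ref{eqn:inv}) and
Lemma~\ref{lem:straight}, we have $V=S_\mu$ if and only if $T$ is $\mu$-admissible.
The latter condition does not involve the choice of slides.\qed

\medskip
We have also shown:

\begin{Corollary}\label{cor:criterion}
A tableau has $K$-rectification $S_\mu$ if and only if it is $\mu$-admissible.
\end{Corollary}

\begin{Example}
Let $\mu=(3,1)$ and consider
\[
\begin{ytableau}{}&{}&{}&1&3\\ \none&{}&1&4\\ \none&\none&2\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau}{}&{}&{}&1&4\\ \none&{}&1&3\\ \none&\none&2\end{ytableau}\ .
\]
On the left, a step from $2$ to $3$ can only be marked $\East$, and a step from $3$
to $4$ only $\South$. This gives (ii) and (iii), so the tableau rectifies to $S_\mu$.
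The tableau on the right has a chain with word $\South\East\East$, so it does
not.\qed
\end{Example}

\subsection{Proof of Theorem~\ref{thm:LR}}
We first state what we need from \cite{BR}. A skew shape is a {\bf rim} if none of
its boxes is strictly south and strictly east of another. A {\bf KOG-tableau} is a
tableau on a rim in which no box $z$ has both a strictly smaller and a strictly
larger label weakly southwest of it.

\begin{Theorem}[{\cite[Section~4, Corollary~4.8]{BR}}]\label{thm:BR}
The classes $[{\mathcal O}_{X_{(t)}}]$ with $1\leq t\leq n$ generate the ring
$K^0(X)$. Moreover, $(-1)^{|\nu|-|\lambda|-t}C_{\lambda,(t)}^\nu$ is the number of
{\rm KOG}-tableaux of shape $\nu/\lambda$ with label set $\{1,\ldots,t\}$ (and is zero
if $\lambda\not\subseteq\nu$).
\end{Theorem}

\begin{Lemma}\label{lem:KOG}
A tableau with label set $\{1,\ldots,t\}$ is a {\rm KOG}-tableau if and only if it is
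$(t)$-admissible.
\end{Lemma}

\begin{proof}
Condition (iii) is vacuous here, so we must show that $T$ is a KOG-tableau exactly
when it has no chain with word $\East\South$. If the shape is not a rim, it contains
boxes $(r,c)$ and $(r',c')$ with $r<r'$ and $c<c'$, and then
$(r,c),(r,c'),(r',c')$ is such a chain. If the shape is a rim, consider boxes with
$T(x)<T(z)<T(y)$. Since $T$ is increasing on a rim, $x$ is weakly southwest of $z$
if and only if its column is strictly west of $z$. Likewise, $y$ is weakly southwest
of $z$ if and only if its row is strictly south of $z$. So both are weakly southwest
of $z$ exactly when $x,z,y$ is a chain with word $\East\South$.
\end{proof}

Put $e_\lambda=(-1)^{|\lambda|}[{\mathcal O}_{X_\lambda}]$, and define
${\mathbb Z}$-linear operators $F_\mu$ on $K^0(X)$ by
\[F_\mu(e_\lambda)=\sum_{\nu\supseteq\lambda}
\#\{\text{$\mu$-admissible tableaux of shape $\nu/\lambda$}\}\;e_\nu.\]
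The bijection in the next proof is the $K$-infusion of \cite[Section~3]{TY}; the
reordering of its switches is as in \cite[Section~4]{TYLIS}.

\begin{Lemma}\label{lem:commute}
$F_\mu F_\rho=F_\rho F_\mu$ for all straight shapes $\mu$ and $\rho$.
\end{Lemma}

\begin{proof}
Let $p=|\rho|$ and $m=|\mu|$. The coefficient of $e_\nu$ in
$F_\mu F_\rho(e_\lambda)$ counts the tableaux of shape $\nu/\lambda$ in the alphabet
\[\bar1<\cdots<\bar p<1<\cdots<m\]
whose barred part is $\rho$-admissible and whose unbarred part is $\mu$-admissible.
The coefficient in $F_\rho F_\mu(e_\lambda)$ has the same description, with the
barred letters placed after the unbarred ones.

Arrange the operations $\sw_{\bar a,b}$ in an array with rows $a=p,\ldots,1$ and
columns $b=1,\ldots,m$. Two of them in different rows and different columns commute,
since they inspect and alter disjoint sets of boxes. So performing them row by row,
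or column by column, gives the same map $\Phi$. In either order, each switch
transposes two letters that are consecutive at that moment. Hence $\Phi$ is a
bijection from all tableaux of shape $\nu/\lambda$ in the first alphabet to all those
in the second.

Row $a$ moves $\bar a$ up past $1,\ldots,m$, and meanwhile these $m+1$ letters form an
interval of the alphabet. By Lemma~\ref{lem:chain}, with $\bar a$ as $\bullet$, this
does not affect whether the unbarred part is $\mu$-admissible. Column $b$ moves $b$
down past $\bar p,\ldots,\bar1$. By the same lemma, with $b$ as $\bullet$, this does
not affect whether the barred part is $\rho$-admissible. So $\Phi$ restricts to a
bijection between the two sets being counted.
\end{proof}

By Theorem~\ref{thm:BR} and Lemma~\ref{lem:KOG}, $F_{(t)}$ is multiplication by
$e_{(t)}$. These elements generate $K^0(X)$, so Lemma~\ref{lem:commute} shows that
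each $F_\mu$ is $K^0(X)$-linear. Since $e_\emptyset=1$, Lemma~\ref{lem:straight} says
that $F_\mu(1)=e_\mu$. Therefore
\[F_\mu(e_\lambda)=e_\lambda F_\mu(1)=e_\lambda e_\mu
=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}C_{\lambda,\mu}^\nu\,e_\nu.\]
Comparing coefficients and applying Corollary~\ref{cor:criterion} completes the
proof.\qed

\end{document}
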